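\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\PP{{\mathbb C}{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\fg{{\mathfrak g}}
\def\p{\partial}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}

\begin{document}
\title{On K\"ahler manifolds with nonnegative orthogonal bisectional curvature near a rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Mori \cite{Mori} and Siu--Yau \cite{SY} proved Frankel's conjecture that $\PP^n$ is the only compact K\"ahler manifold of positive bisectional curvature. Mok \cite{Mok} then treated nonnegative curvature, where the other irreducible examples are the Hermitian symmetric spaces. He ran the K\"ahler Ricci flow for a short time, showed that parallel transport for the evolved metric preserves the tangent directions of minimal rational curves, and applied the holonomy theorem of Berger and Simons.

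A K\"ahler metric has \emph{nonnegative orthogonal bisectional curvature}, written $B^\perp\geq0$, if
\[
R(u,\bar u,v,\bar v)\geq 0\qquad\text{for all orthogonal } u,v\in T=T^{1,0}M.
\]
This condition allows the Ricci curvature to be negative in some directions. X.X. Chen \cite{Chen} extended the Frankel conjecture to $B^\perp>0$, assuming that $c_1>0$ and that the flow preserves the condition. Gu and Zhang \cite{GZ} removed these assumptions and extended Mok's theorem to $B^\perp\geq0$; see also Wilking \cite{Wi}. Feng, Liu and Wan \cite{FLW} found a proof without the flow in the strictly positive case. All of these results need a metric on the whole of a compact manifold.

In this paper we show that this rigidity is local. It is enough to have the metric, and the curvature inequality, on an arbitrarily small neighborhood of \emph{one} rational curve. We then use the local result to split off the compact factors of any complete K\"ahler manifold with $B^\perp\geq0$.

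A \emph{rational curve} is a nonconstant holomorphic map $f:\PP^1\to M$. Write $f^*T=\bigoplus\cO(a_i)$ and $q(f)=h^0(f^*T^*)$. The curve is \emph{free} if all $a_i\geq0$, \emph{very free} if all $a_i\geq1$, and \emph{unbendable} if
\[
f^*T=\cO(2)\oplus\cO(1)^p\oplus\cO^q.
\]
We call $f$ \emph{generic} if $q$ is constant on the small deformations of $f$. By semicontinuity, every rational curve is a limit of generic ones. Unbendable curves are immersed and generic. We begin with the local statements.

\begin{theo}\label{th:local}
Let $(M,g)$ be a K\"ahler manifold with $B^\perp\geq0$, not necessarily complete, and let $C\subset M$ be a smooth generic rational curve. On some neighborhood of $C$ there is a parallel orthogonal splitting $T=T_s\oplus T_+\oplus T_0$ such that
\begin{enumerate}
\item the leaves of $T_s$ are locally isometric to a product of irreducible compact Hermitian symmetric spaces of rank at least $2$;
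\item $T_+|_C$ is ample;
\item $T_0|_C$ is trivial and orthogonal to $C$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:unbend}
If moreover $C$ is unbendable, then a neighborhood of $C$ is a K\"ahler product $N\times M_0$ with $C\subset N\times\{\mathrm{pt}\}$, and one of the following holds:
\begin{enumerate}
\item the normal bundle of $C$ in $N$ is $\cO(1)^{\dim N-1}$;
\item $C$ is a line in an irreducible compact Hermitian symmetric space of rank at least $2$, and $N$ is a neighborhood of this line with a symmetric metric.
\end{enumerate}
\end{theo}

Both theorems apply to an immersed curve, after pulling back the complex structure and the metric to a small disc bundle in its normal bundle.

Now let $X$ be a Fano manifold and $\cK$ an irreducible component of the space of free rational curves of minimal anticanonical degree. A general member of $\cK$ is unbendable. For general $x\in X$, the closure $\cC_x\subset{\mathbb P}(T_x)$ of the set of tangent directions of members through $x$ is the \emph{variety of minimal rational tangents}.

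\begin{theo}\label{th:fano}
Let $X$ be a Fano manifold with $b_2=1$ such that $\cC_x$ is irreducible for general $x$. Suppose that some neighborhood of one unbendable member of $\cK$ carries a K\"ahler metric $g$ with $B^\perp\geq0$. Then $X$ is biholomorphic to a Hermitian symmetric space. If $X$ is not $\PP^n$, then $g$ agrees near the curve with a symmetric metric of $X$.
\end{theo}

\begin{rem}\rm
As far as we know, Theorems \ref{th:local}--\ref{th:fano} are new even for nonnegative bisectional curvature. The K\"ahler condition is necessary, since every rational homogeneous space has a Hermitian metric of nonnegative bisectional curvature. Irreducibility of $\cC_x$ cannot be dropped either. A general line on a smooth cubic threefold has trivial normal bundle, so it has a neighborhood biholomorphic to the product of $\PP^1$ and a ball.
\end{rem}

For complete noncompact manifolds of nonnegative bisectional curvature there are the splitting theorems of Ni and Tam \cite{NT}, and a proof of Yau's uniformization conjecture has recently appeared in \cite{OA}. The class $B^\perp\geq0$ is strictly larger \cite{NZ}. It contains the product of a hyperbolic disc and a small $\PP^{n-1}$ \cite{GZ}, which has exponential volume growth. Shrinking solitons in this class were classified by Li and Ni \cite{LN}, and splitting theorems for compact manifolds under a still weaker condition are given by X. Wang \cite{Wa}.

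\begin{q}\label{q:main}
What are the complete K\"ahler manifolds with $B^\perp\geq0$?
\end{q}

We reduce this question to manifolds without rational curves. No assumption is made on the Ricci curvature, the size of the curvature or the volume growth.

\begin{theo}\label{th:complete}
Let $M$ be a complete K\"ahler manifold with $B^\perp\geq0$. Then its universal cover is isometrically biholomorphic to
\[
S_1\times\cdots\times S_l\times(\PP^{n_1},\theta_1)\times\cdots\times(\PP^{n_m},\theta_m)\times M',
\]
where the $S_i$ are irreducible compact Hermitian symmetric spaces of rank at least $2$, the $\theta_j$ are K\"ahler metrics with $B^\perp\geq0$, and $M'$ contains no rational curve.
\end{theo}

\begin{cor}\label{cor}
Let $M$ be a complete K\"ahler manifold of dimension $n\geq2$ with $B^\perp\geq0$ everywhere and $B^\perp>0$ at one point. If $M$ contains a rational curve, then $M$ is biholomorphic to $\PP^n$.
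\end{cor}

If $M$ is Fano, then $M'$ is a point by Mori's existence theorem for rational curves. In this case we recover the theorems of Mok, Chen and Gu--Zhang without the Ricci flow. We do not classify $M'$ in general, so Question \ref{q:main} is only partly answered.

The idea of reducing the holonomy by means of tangents to rational curves is Mok's. What is new is that these tangents are already parallel for the given metric, for a local reason (Lemma \ref{lem:tangent}), and that parallel distributions extend across pseudoconcave boundaries (Lemma \ref{lem:extension}).

\section{The maximum principle along a rational curve}

Throughout this section $M$ is a K\"ahler manifold of dimension $n$ with $B^\perp\geq0$. When convenient we identify $T$ with the real tangent bundle.

\subsection{On the conormal sections}

Let $\varphi$ be a holomorphic map from a Riemann surface to $M$, and let $\xi$ be a holomorphic section of $\varphi^*T^*$ with $\xi(\varphi')=0$. The vector $\xi^\sharp$ dual to $\xi$ is orthogonal to $\varphi'$. The standard Bochner formula therefore gives
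\begin{equation}\label{eq:bochner}
\p_z\p_{\bar z}|\xi|^2=|\nabla_z\xi|^2+R(\varphi',\overline{\varphi'},\xi^\sharp,\overline{\xi^\sharp})\geq|\nabla_z\xi|^2 .
\end{equation}

\begin{lem}\label{lem:parallel}
For a rational curve $f$, every holomorphic section of $f^*T^*$ is parallel. In particular $f$ is free.
\end{lem}

\begin{proof}
For such a section $\xi$, the form $\xi\circ df$ is a holomorphic $1$-form on $\PP^1$, so it vanishes. By (\ref{eq:bochner}) and the maximum principle, $|\xi|$ is constant and $\nabla\xi=0$. A negative summand of $f^*T$ would give a nonzero $\xi$ with a zero.
\end{proof}

Let $P=P(f)\subset f^*T$ be the sum of the summands of positive degree. It is the annihilator of $H^0(f^*T^*)$. Hence it is a parallel subbundle of rank $n-q(f)$ which contains $f'$, and $P^\perp$ is spanned by the parallel sections of $f^*T$.

Since all rational curves are free, they form a complex manifold with tangent space $H^0(f^*T)$ at $f$, and $f\mapsto f(0)$ is a submersion.

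\subsection{On the tangent directions}

Consider the holomorphic map $e(f)=f'(0)$ to the total space of $T$. The connection splits the tangent space of $T$ at $v\in T_x$ as $H_v\oplus T_x$, where $H_v$ is horizontal.

\begin{lem}\label{lem:tangent}
The image of $de$ at $f$ is $H_{f'(0)}\oplus P(f)_0$.
\end{lem}

\begin{proof}
Let $V\in H^0(f^*T)$. Since the connection is torsion free, the horizontal and vertical components of $de(V)$ are $V(0)$ and $\nabla_zV(0)$. If $\xi\in H^0(f^*T^*)$, then the holomorphic function $\xi(V)$ is constant. As $\xi$ is parallel,
\[
\xi(\nabla_zV)=\p_z\big(\xi(V)\big)=0.
\]
Thus $\nabla_zV(0)\in P_0$. Conversely, every vector of $P_0$ is the derivative of a section vanishing at $0$, and $V(0)$ can be prescribed because $f$ is free.
\end{proof}

The vertical part of this lemma is the familiar description of the tangent space to a variety of rational tangents \cite{Hw}. The horizontal part takes the place of the flow in Mok's argument.

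Fix $q$ and let $\cM$ be the open set of generic rational curves with $q(f)=q$. It is invariant under reparametrization. On $\cM$ the map $e$ has constant rank $2n-q$. So a small neighborhood of $h\in\cM$ is mapped onto a complex submanifold $Z_h\subset T$, and \emph{all horizontal vectors at points of $Z_h$ are tangent to $Z_h$.} The fiber
\[
\Gamma_h=Z_h\cap T_{h(0)}
\]
is a complex submanifold of $T_{h(0)}$, which we may take to be connected. Its tangent space at $h'(0)$ is $P(h)_0$.

Let $\fg_h$ be the space of skew-Hermitian endomorphisms $A$ of $T_{h(0)}$ for which the vector field $v\mapsto Av$ is tangent to $\Gamma_h$. This field is holomorphic, so tangency along any nonempty open subset of $\Gamma_h$ is enough. By definition,
\begin{equation}\label{eq:orbit}
\fg_h\cdot h'(0)\subset P(h)_0 .
\end{equation}

\begin{lem}\label{lem:algebra}
The spaces $\fg_h$ have the following properties.
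\begin{enumerate}
\item $\fg_h$ contains all curvature operators $R(X,Y)$ at $h(0)$, for real vectors $X,Y$.
\item Let $h_s$ be a continuous path in $\cM$ such that $s\mapsto h_s(0)$ is piecewise smooth. Then parallel transport along $h_s(0)$ carries $\fg_{h_0}$ to $\fg_{h_s}$.
\item $\fg_{h\circ a}=\fg_h$ for every automorphism $a$ of $\PP^1$ fixing $0$.
\end{enumerate}
\end{lem}

\begin{proof}
The horizontal lifts of vector fields $X,Y$ are tangent to $Z_h$. So is their bracket, and so is the lift of $[X,Y]$. The difference of these two is the vertical field $v\mapsto-R(X,Y)v$. This proves (1).

It suffices to prove (2) for small $s$. Near $h_s'(0)$, the submanifolds $Z_{h_s}$ and $Z_{h_0}$ then coincide. Short horizontal curves starting in $Z_{h_0}$ near $h_0'(0)$ stay in $Z_{h_0}$. Hence parallel transport back to $h_0(0)$ maps a neighborhood of $h_s'(0)$ in $\Gamma_{h_s}$ onto an open subset of $\Gamma_{h_0}$. It is a unitary map, so it identifies $\fg_{h_s}$ with $\fg_{h_0}$.

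Finally, (3) holds because $\Gamma_{h\circ a}=a'(0)\Gamma_h$ as germs.
\end{proof}

\subsection{On the holonomy}

We use two classical results, neither of which requires completeness. By the Ambrose--Singer theorem, the holonomy algebra at a point is spanned by the curvature operators transported to it along paths \cite{KN}. By the Berger--Simons theorem \cite{Si}, an irreducible holonomy factor which is not transitive on the unit sphere is locally symmetric of rank at least $2$.

Now we prove Theorem \ref{th:local}.

\begin{proof}
Let $f\in\cM$ parametrize $C$. For $(h,z)\in\cM\times\PP^1$ put $\fg_{h,z}=\fg_{h\circ a}$, where $a(0)=z$. This is well defined by Lemma \ref{lem:algebra}(3). The evaluation map $\cM\times\PP^1\to M$ is a submersion which maps $\{f\}\times\PP^1$ diffeomorphically onto $C$. The inverse of this diffeomorphism therefore extends to a smooth section $s$ over a tubular neighborhood $Y$ of $C$.

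By Lemma \ref{lem:algebra}, the spaces $\fg_{s(y)}$ form a parallel bundle over $Y$ containing all curvature operators. So they contain the holonomy algebras of $Y$, and (\ref{eq:orbit}) gives
\begin{equation}\label{eq:hol}
\mathfrak{hol}_x(Y)\cdot T_xC\subset P_x\qquad\text{for all }x\in C.
\end{equation}

Since $Y$ is simply connected, $T$ is the orthogonal sum of a flat parallel bundle and parallel complex subbundles $E_1,\dots,E_k$. The holonomy group is a product $G_1\times\cdots\times G_k$, where $G_i$ acts irreducibly on $E_i$ and trivially on the other summands \cite{KN}. Let $v_i$ be the component of $f'$ in $E_i$. The component in the flat summand vanishes, because there is no nonzero map $\cO(2)\to\cO$. There are three cases.

{\bf Case 1.} Suppose $v_i\equiv0$. Then $R(f',\overline{f'})$ vanishes on $E_i$. So $E_i|_C$ is flat, and hence trivial. Let $T_0$ be the sum of these $E_i$ and the flat summand.

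{\bf Case 2.} Suppose $v_i\not\equiv0$ and $G_i$ is transitive on the unit sphere. At a point where $v_i\neq0$, the space ${\rm Lie}(G_i)\cdot v_i$ is a real hyperplane of $E_i$. By (\ref{eq:hol}) it lies in the complex subspace $P$, so $E_i\subset P$ at this point. Both bundles are parallel along $C$. Thus $E_i|_C$ is a direct summand of $P$, and it is ample. Let $T_+$ be the sum of these $E_i$.

{\bf Case 3.} Suppose $v_i\not\equiv0$ and $G_i$ is not transitive on the sphere. Then the factor is locally symmetric of rank at least $2$. The bundle $E_i|_C$ is globally generated and receives a nonzero map from $\cO(2)$, so its degree is positive. Hence the factor is of compact type. Let $T_s$ be the sum of these $E_i$.
\end{proof}

\section{Proof of Theorems \ref{th:unbend} and \ref{th:fano}}

Let $S$ be an irreducible compact Hermitian symmetric space. We recall some facts from \cite{HM1}. The bundle $T_S$ is associated to an irreducible representation of a reductive group $L$. The tangent vectors to lines form the cone of highest weight vectors in each tangent space. If this cone has dimension $p_S+1$, then $-K_S=\cO(p_S+2)$. When the rank is at least $2$, the projectivized cone is smooth, irreducible, nonlinear and of positive dimension.

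\begin{lem}\label{lem:line}
Every unbendable rational curve $f$ in $S$ is an isomorphism onto a line.
\end{lem}

\begin{proof}
By Grothendieck's theorem, the principal $L$-bundle pulled back by $f$ is induced from a one-parameter subgroup $\chi$ of a maximal torus. The degrees of the summands of $f^*T_S$ are the values of the weights on $\chi$. The largest value, $2$, occurs only once. The corresponding weight is therefore a vertex of the weight polytope, so its weight vectors lie in the highest weight cone. The summand $\cO(2)$ is the image of $df$. Thus $f$ is everywhere tangent to this cone.

The same holds for small deformations of $f$, which are again unbendable. Hence $\Gamma_f$ lies in the cone, and $p+1=\dim\Gamma_f\leq p_S+1$. Since $p+2=(p_S+2)\deg f$, the degree of $f$ is one.
\end{proof}

Now we prove Theorem \ref{th:unbend}.

\begin{proof}
In the notation of the proof of Theorem \ref{th:local}, each $E_i$ with $v_i\not\equiv0$ contains a summand of degree at least $2$ over $C$. So there is exactly one such $E_i$, and it equals $T_0^\perp$. Let $N$ be a small tubular neighborhood of $C$ in its leaf. The bundle $T_0$ is flat along $N$, and $N$ is simply connected, so $T_0|_N$ is trivialized by parallel sections. As the metric is locally a product, the normal exponential map identifies a neighborhood of $C$ with a K\"ahler product $N\times M_0$.

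If $E_i=T_+$, we are in the first alternative. If $E_i=T_s$, the developing map is a holomorphic local isometry from $N$ to a symmetric space $S$. By Lemma \ref{lem:line} it maps $C$ isomorphically onto a line. So it is an embedding after shrinking $N$.
\end{proof}

For Theorem \ref{th:fano} we need three known results.
\begin{itemize}
\item[(A)] (Cho--Miyaoka--Shepherd-Barron \cite{CMS}.) A uniruled projective $n$-manifold whose free rational curves all have anticanonical degree at least $n+1$ is $\PP^n$.
\item[(B)] (Hwang--Mok; see \cite{HM1,Hw}.) On a Fano manifold with $b_2=1$, the distribution spanned by the $\cC_x$ generates the tangent bundle under Lie brackets at a general point.
\item[(C)] (Hwang--Mok \cite{HM2}.) Let $X_1,X_2$ be Fano manifolds with $b_2=1$ and irreducible varieties of minimal rational tangents. Assume that those of $X_1$ are proper subvarieties of positive dimension with generically finite Gauss map. Then a biholomorphism between connected open subsets of $X_1$ and $X_2$ whose differential matches these varieties extends to an isomorphism $X_1\to X_2$.
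\end{itemize}

Now we prove Theorem \ref{th:fano}.

\begin{proof}
Apply Theorem \ref{th:unbend} to an immersed tubular neighborhood of the given curve. We may take $M_0$ to be a coordinate ball. Every small deformation of the curve belongs to $\cK$ and lies in a slice $N\times\{\mathrm{pt}\}$. At a general nearby point $x$, the tangent directions of these deformations contain an open subset of $\cC_x$. Since $\cC_x$ is irreducible, all of it is tangent to the slice. By (B), $M_0$ is a point.

In the first alternative of Theorem \ref{th:unbend}, the curve now has anticanonical degree $n+1$. So $X=\PP^n$ by (A).

In the second alternative we have a holomorphic local isometry $\psi$ from a neighborhood of a line $\ell\subset S$ to $X$. It sends lines near $\ell$ to members of $\cK$. At a general point $s$ near $\ell$, its differential therefore maps an open subset of $\cC_s$ into $\cC_{\psi(s)}$. Both varieties are irreducible of dimension $p$, so $d\psi(\cC_s)=\cC_{\psi(s)}$. The Gauss map of $\cC_s$ is finite, because $\cC_s$ is smooth and nonlinear. By (C), $\psi$ extends to an isomorphism $S\to X$. Near $\ell$ it pulls $g$ back to the symmetric metric.
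\end{proof}

\section{Proof of Theorem \ref{th:complete}}

The metric need not be real analytic, and rational curves may run off to infinity as they deform. So a splitting near one curve does not automatically propagate. We first prove an extension lemma of Hartogs type. The last step of its proof is also used, in corank one, in \cite{Wa}.

\begin{lem}\label{lem:extension}
Let $y$ be a point of a K\"ahler manifold with $B^\perp\geq0$. Let $u$ be a smooth real function near $y$ with $u(y)=0$, and let $\widetilde F\subset T$ be a smooth complex subbundle near $y$ which is parallel on $\Omega=\{u<0\}$. Suppose that $du\neq0$ on $\widetilde F_y$, and that some $w\in\widetilde F_y$ satisfies
\[
\p u(w)=0,\qquad \p\bar\p u(w,\bar w)<0.
\]
Then there is a parallel subbundle $F$ near $y$ with $F_y=\widetilde F_y$.
\end{lem}

\begin{proof}
In coordinates, $\widetilde F$ is the graph of a matrix function which is holomorphic on $\Omega$. The Levi form of $\p\Omega$ has a negative eigenvalue at $y$. By the classical extension theorem of Levi \cite{Ho}, this function extends holomorphically to a neighborhood of $y$. We obtain a holomorphic subbundle $F$ with $F_y=\widetilde F_y$, and it is integrable by the identity theorem.

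Choose holomorphic coordinates $(z,\zeta)$ in which the leaves of $F$ are the slices $\zeta={\rm const}$. Let $\xi=d\zeta_j$. For a holomorphic section $V$ of $F$ and $U\in T$, the symmetry of $\nabla\xi$ gives
\begin{equation}\label{eq:sym}
(\nabla_V\xi)(U)=(\nabla_U\xi)(V)=-\xi(\nabla_UV).
\end{equation}
The right side vanishes on $\Omega$, so $|\xi|^2$ is locally constant along the slices there. Since $du\neq0$ on $F_y$, we can work in a neighborhood where each slice is connected and meets $\Omega$ in a nonempty connected set. Thus $|\xi|^2=c(\zeta)$ on $\Omega$.

By (\ref{eq:bochner}), $|\xi|^2$ is plurisubharmonic on each slice. In the slice through $y$ there is a holomorphic disc $t\mapsto y+tw+t^2b$ along which
\[
u=\p\bar\p u(w,\bar w)|t|^2+O(|t|^3).
\]
For a small radius its boundary lies in $\Omega$, and the same is true of its small translates. The maximum principle on these discs gives $|\xi|^2\leq c(\zeta)$ near $y$. Equality holds on the part of each slice in $\Omega$. By the strong maximum principle, $|\xi|^2=c(\zeta)$ on a neighborhood of $y$.

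Now (\ref{eq:bochner}) gives $\nabla_V\xi=0$ there, for every $V\in F$ and every $j$. By (\ref{eq:sym}), $\nabla_UV\in F$. Since $F$ is also holomorphic, it is parallel.
\end{proof}

Now we prove Theorem \ref{th:complete}.

\begin{proof}
We may assume that $M$ is simply connected and contains a rational curve. Let $q$ be the least value of $q(f)$ over all rational curves, and put $k=n-q\geq1$. By semicontinuity the set $\cM=\{f:q(f)=q\}$ is open and consists of generic curves. They sweep out an open set $W\subset M$.

\medskip
{\bf Step 1. The spaces $P(f)$ define a parallel subbundle $F$ on $W$.}

Suppose $f_1,f_2\in\cM$ satisfy $f_1(0)=f_2(0)$ and $P(f_1)_0\neq P(f_2)_0$. Glue them at $0$ to a map $\phi$ from a nodal curve. Both components are free, so $H^1(\phi^*T)=0$ and $\phi$ deforms to maps from a smooth $\PP^1$. A section of $\phi^*T^*$ is determined by its value at the node, and this value annihilates $P(f_1)_0+P(f_2)_0$. Hence $h^0(\phi^*T^*)<q$. By semicontinuity this contradicts the choice of $q$.

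So $F_{f(0)}=P(f)_0$ is a well defined holomorphic subbundle of rank $k$ on $W$. The map $e:\cM\to T$ takes values in $F$ and has rank $n+k=\dim F$. Its image therefore meets each fiber of $F$ in a nonempty open set. At the points of this set, Lemma \ref{lem:tangent} says that the horizontal spaces are tangent to $F$. Thus the second fundamental form of $F$ vanishes on an open subset of each fiber, and $F$ is parallel.

\medskip
{\bf Step 2. A geodesic starting in $W$ in a direction of $F^\perp$ stays in $W$.}

Take $f\in\cM$ through the initial point, and extend the initial velocity to a parallel section $\nu$ of $f^*F^\perp$. Put $f_t=\exp_f(t\nu)$. We claim that for all $t\geq0$ the map $f_t$ belongs to $\cM$ and $\p_tf_t$ is a parallel section of $f_t^*F^\perp$.

If this holds up to some time, it holds slightly longer. Indeed $W$ is locally a product, and in such a product the deformation only moves the point in the second factor. Suppose next that it holds on $[0,t_0)$. Then $f_{t_0}$ is holomorphic, being a limit of holomorphic maps. The mixed curvature $R(\p_tf_t,\p_zf_t)$ vanishes on $[0,t_0]$. So parallel transport in $t$ identifies $f^*T$ and $f_{t_0}^*T$ as bundles with connection. It follows that $f_{t_0}\in\cM$. Its velocity field is parallel, and hence lies in $F^\perp$. This proves the claim.

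\medskip
{\bf Step 3. A pseudoconcave domain in a leaf.}

We construct a compact connected complex $k$-manifold $K$, with smooth and possibly empty boundary, which is holomorphically immersed in a leaf of $F$ and has the following property. There are a defining function $\rho$, increasing outwards, and a number $\lambda>0$ such that at every point of $\p K$ some real unit vector $X$, with $X$ and $JX$ tangent to $\p K$, satisfies
\begin{equation}\label{eq:concave}
\nabla^2\rho(X,X)+\nabla^2\rho(JX,JX)\leq-\lambda|\nabla\rho|.
\end{equation}

Any $f\in\cM$ lies in a leaf $L$ and is very free in $L$. If $k=1$, then $L$ is compact and we take $K=L$. Let $k\geq2$. By Lemma \ref{lem:tangent}, applied in $L$, the condition $f'(z)=0$ has codimension $k$ in the space of pairs $(f,z)$. So we may assume that $f$ is an immersion. Its normal bundle in $L$ is a sum of positive line bundles, and has a Hermitian metric with positive curvature $\Theta$.

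On an immersed tubular neighborhood choose a function $\rho=\|s\|^2+O(|s|^3)$. Here $(z,s)$ are local holomorphic coordinates in which the curve is $s=0$, and the norm is that of the chosen metric. Take a frame of the normal bundle which is normal at $z=0$. At the point $(0,s)$ the complex tangent space of the level set of $\rho$ then contains a vector $w=\p_z+O(|s|^2)\p_s$, and
\[
\p\bar\p\rho(w,\bar w)=-\Theta(s,\bar s)+O(|s|^3).
\]
So $K=\{\rho\leq\epsilon\}$ has the required property for small $\epsilon>0$.

\medskip
{\bf Step 4. The bundle $F$ continues to a parallel subbundle on $M$.}

Consider the space of germs of parallel complex subbundles of $T$ of rank $k$. Let $\widehat W$ be its connected component containing the germs of $F$ along $K$. A parallel subbundle is determined by one fiber. Hence $\widehat W$ is a Hausdorff manifold and $\pi:\widehat W\to M$ is a local diffeomorphism. We give $\widehat W$ the pulled back metric and show that it is complete.

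Let $r$ be the largest number such that all unit speed geodesics of $\widehat W$ issuing from $K$ are defined on $[0,r)$. Suppose $r<\infty$. By compactness one of them, $\sigma$, cannot be extended to $t=r$. As in the Hopf--Rinow theorem, closed balls of radius less than $r$ centered on $K$ are compact. This has two consequences. First, every path in $M$ which starts on $K$ and has length less than $r$ lifts to $\widehat W$. Second, $d(\sigma(t),K)=t$ for all $t<r$, since otherwise the end of $\sigma$ would lie in one of those balls.

By Step 2, $\sigma'(0)\notin F^\perp$. The first variation formula now shows that $\sigma(0)\in\p K$ and
\[
\sigma'(0)=a\,\frac{\nabla\rho}{|\nabla\rho|}+\nu,\qquad a>0,\quad \nu\in F^\perp.
\]
Project $\sigma$ to $M$, where it extends to $[0,r]$, and put $y=\sigma(r)$. Let $X$ be as in (\ref{eq:concave}) at $\sigma(0)$, and extend it by parallel transport along $\sigma$. It is orthogonal to $\sigma'$ and $J\sigma'$. The sectional curvatures therefore satisfy
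\[
\beta(t):=\sec(\sigma',X)+\sec(\sigma',JX)\geq0,
\]
because this sum is an orthogonal bisectional curvature.

For $p$ near $y$, choose a smooth family of paths $\gamma_p$ from $\p K$ to $p$ with $\gamma_y=\sigma$. We arrange that the variation fields in the directions $X(r)$ and $JX(r)$ are the parallel fields $X$ and $JX$. Put $u(p)={\rm Length}(\gamma_p)-r$. Then $\nabla u(y)=\sigma'(r)$. Since the leaf containing $K$ is totally geodesic, the second variation formula and (\ref{eq:concave}) give, at $y$,
\[
\nabla^2u(X,X)+\nabla^2u(JX,JX)\leq-a\lambda-\int_0^r\beta\,dt<0.
\]

Let $\widetilde F_p$ be the parallel transport of $F$ along $\gamma_p$. This is a smooth subbundle near $y$. On $\{u<0\}$ the paths $\gamma_p$ lift to $\widehat W$, and their endpoints give a continuous section of $\pi$. So $\widetilde F$ is parallel there. Moreover $X(r)\in\widetilde F_y$, and $du\neq0$ on $\widetilde F_y$ because $a>0$.

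Lemma \ref{lem:extension}, with $w=X-\sqrt{-1}JX$, gives a parallel subbundle near $y$ whose fiber at $y$ is the transport of $F$ along $\sigma$. It extends $\sigma$ in $\widehat W$ past $t=r$, which is a contradiction. Hence $\widehat W$ is complete and $\pi$ is a covering. As $M$ is simply connected, $\widehat W=M$.

\medskip
{\bf Step 5. The compact factor.}

By de Rham's theorem, $M=N\times M'$, where $N$ is tangent to the continuation of $F$ and contains the image of $K$. If $\p K=\emptyset$, then $N=K$. Otherwise take a point of $N$ at distance $d>0$ from $K$, and a minimizing geodesic to it from $K$. This geodesic leaves $\p K$ along the outer normal. The second variation formula for the fields $(1-t/d)X$ and $(1-t/d)JX$ gives
\[
0\leq\frac2d-\lambda-\int_0^d\Big(1-\frac td\Big)^2\beta\,dt.
\]
Thus $d\leq2/\lambda$, and $N$ is compact.

The curve $f$ of Step 3 is very free in $N$. If $h$ were a rational curve in $M'$, then the curve $(f,h)$ would satisfy $q(f,h)=q(h)<\dim M'=q$. So $M'$ contains no rational curve.

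\medskip
{\bf Step 6. The irreducible factors of $N$.}

Holomorphic $2$-forms on $N$ vanish along very free curves, and such curves cover an open set. So $h^{2,0}(N)=0$ and $N$ is projective. Let $N_1$ be an irreducible de Rham factor. It is projective and uniruled, and has $B^\perp\geq0$. A general free curve of minimal anticanonical degree in $N_1$ is unbendable \cite{Ko}. If it is very free, then $N_1$ is a projective space by (A).

Otherwise let $\cal U$ be the variety of unbendable maps in its component of ${\rm Hom}(\PP^1,N_1)$. The dominant morphism $h\mapsto h(0)$ is a topologically locally trivial fibration over a Zariski open set $N_1^\circ$ \cite{Ve}. Fix $h\in\cal U$ over $N_1^\circ$. Every path in $N_1^\circ$ from $h(0)$ lifts to $\cal U$. By Lemma \ref{lem:algebra}, curvature operators transported back along such paths lie in $\fg_h$. Every path in $N_1$ from $h(0)$ can be approximated by such paths. So $\fg_h$ contains the holonomy algebra of $N_1$.

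Since $P(h)_0$ is a proper complex subspace, (\ref{eq:orbit}) shows that the holonomy group is not transitive on the sphere. By the Berger--Simons theorem, $N_1$ is Hermitian symmetric of rank at least $2$.
\end{proof}

Corollary \ref{cor} follows. A nontrivial product, and a symmetric space of rank at least $2$, have a vanishing orthogonal bisectional curvature at every point. So the universal cover of $M$ is $\PP^n$. Every automorphism of $\PP^n$ has a fixed point, hence $M=\PP^n$.

\section{Future problems}

\begin{enumerate}
\item Is every complete noncompact K\"ahler manifold of dimension $n\geq2$ with $B^\perp>0$ biholomorphic to ${\mathbb C}^n$? Corollary \ref{cor} shows only that it has no rational curves.
\item Can the factor $M'$ in Theorem \ref{th:complete} contain a compact subvariety of positive dimension?
\item Theorem \ref{th:local} puts no restriction on the factor $T_+$. Which very free curves have a neighborhood carrying a K\"ahler metric with $B^\perp>0$?
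\item Is there an $\epsilon(n)>0$ such that a Fano manifold with a K\"ahler metric in $c_1$ satisfying $B^\perp\geq-\epsilon(n)$ must be Hermitian symmetric, with no bound on the diameter?
\end{enumerate}

\end{document}
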